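# Graphical Balanced Allocations as Noisy Two-Choice: Tight Gaps for Expanders and the Hypercube

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the allocation of $m$ balls into the $n$ vertices of a $d$-regular graph, where each ball samples a random edge and joins its lighter endpoint. Peres, Talwar and Wieder showed that the gap (maximum minus average load) is $O(\log n/\phi)$ for every $m$, where $\phi$ is the conductance. This gives $O(\log n)$ for expanders and $O(\log^2 n)$ for the hypercube.

We determine the order of the gap in both cases. On every expander and for every $m$, the gap is at most $\log_2\log d+O(\log n/\log d)$ with high probability. On the hypercube it is $O(\log n/\log\log n)$, and the maximum and minimum loads differ by $O(\log n)$. All three bounds are tight for $m\ge n\log n$. In particular, every expander of degree $n^{\Omega(1)}$ has gap $\log_2\log n\pm O(1)$, just like the complete graph.

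The proofs treat the graph as noise on Two-Choice. They extend the layered analysis of potentials with offsets that Los and Sauerwald developed for noisy load comparisons.

## 1 Introduction

#### Motivation

In the Two-Choice process, each ball goes to the lighter of two random bins. Its gap is $\log_2\log n+O(1)$ with high probability (w.h.p.). Azar, Broder, Karlin and Upfal [ABKU99] proved this for $m=n$, and Berenbrink, Czumaj, Steger and Vöcking [BCSV06] for the heavily loaded case, where $m$ is arbitrary.

Often only certain pairs of bins can be compared. Kenthapadi and Panigrahy [KP06] modelled these pairs as the edges of a $d$-regular graph. For $m=n$, they showed that degree $n^{\Omega(1)}$ suffices for a doubly logarithmic gap. For arbitrary $m$, Peres, Talwar and Wieder [PTW15] proved a bound of $O(\log n/\phi)$, which does not improve with the degree. This leaves two questions about the heavily loaded case:

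1. What is the gap on an expander of degree $d$, and when is it doubly logarithmic?
2. What is the gap on the hypercube?

The closest result is due to Los and Sauerwald [LS22a]. They obtained sub-logarithmic gaps when the non-trivial eigenvalues of the random walk tend to zero quickly, and $O(\log\log n)$ when these are polynomially small. This excludes the hypercube and general graphs of constant conductance. To our knowledge, no $o(\log n)$ bound was known for either.

#### Further Related Work

Bansal and Feldheim [BF22] designed a non-greedy strategy that keeps the difference between maximum and minimum load polylogarithmic on well-connected graphs. They also noted that this difference is $\Omega(\log n)$ for every strategy, so bounds on it cannot give a sub-logarithmic gap. Okechukwu proved lower bounds for local strategies [Oke26a] and sharper upper bounds in this line of work [Oke26b]. Bansal, Prabhu, Singla and Sundaram [BPSS26] studied competitive ratios on irregular graphs. Kraizberg [Kra26] analyzed a related process in which neighbours average their loads.

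#### Our Contribution

Our first result turns the factor $1/\phi$ into an additive term and gains a factor of $\log d$.

**Theorem 1.1.** *There is a constant $C$ such that for any $d$-regular graph with $\phi\ge d^{-1/20}$ and any $m\ge0$,*
$$\Pr\Big[\mathrm{Gap}(m)\le \log_2\log d+C\Big(\frac{\log n}{\log d}+\frac1\phi\Big)\Big]\ge1-n^{-2}.$$

The hypercube has $\phi=1/d$ and needs a further argument.

**Theorem 1.2.** *On the hypercube, for any $m\ge0$, with probability at least $1-n^{-2}$ the gap is $O(\log n/\log\log n)$ and the maximum and minimum loads differ by $O(\log n)$.*

Section 8 shows that both bounds in Theorem 1.2 are tight for $m\ge n\log n$. It also completes the picture for expanders.

**Corollary 1.3.** *For any $d$-regular graph with $\phi=\Omega(1)$ and any $m\ge n\log n$, w.h.p.*
$$\mathrm{Gap}(m)=\Theta\Big(\log\log n+\frac{\log n}{\log d}\Big).$$
*If also $d=n^{\Omega(1)}$, then w.h.p. $\mathrm{Gap}(m)=\log_2\log n\pm O(1)$.*

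#### Our Techniques

Our plan comes from Los and Sauerwald's analysis of Two-Choice against an adversary who controls comparisons between loads within distance $g$ [LS22b]. They compare the drift of a potential with its noise-free drift and absorb the difference. A coarse potential then certifies that few bins lie beyond an offset of $O(g)$. Under this precondition a steeper potential drops, and repeating the step leads to super-exponential potentials. In this way $O(g\log n)$ becomes $O(g+\log n)$, and sub-logarithmic for small $g$. Here $1/\phi$ takes the role of $g$.

Two obstacles are new. First, the loads of neighbouring bins are dependent. We show that over $d^{1/6}n$ allocations this dependence is only a small noise term in the mean-field equations of Two-Choice (see [Mit01] for such equations). The variance bound behind this resembles arguments of Aldous [Ald16] and Chatterjee [Cha23].

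Second, a whole region of the graph can be ahead of the rest, and then a steep potential need not drop in one step. We therefore compare the load distribution of each bin with all translates of a travelling-wave solution. Integrating over the translates gives an auxiliary potential, which decreases when neighbours are out of phase. Comparison with a family of solutions in $\ell_1$ is a classical idea for conservation laws [Kru70, OR82].

#### Organization

Section 2 defines the process, and Section 3 bounds the noise. Section 4 recovers the bound of [PTW15] as our base case. Section 5 develops the comparison with waves. Sections 6 and 7 prove Theorems 1.1 and 1.2, and Section 8 proves the lower bounds.

## 2 Our Setting

Let $G=(V,E)$ be a simple connected $d$-regular graph on $n$ vertices. All loads $x_u$ start at zero.

> **Graphical Two-Choice Process.** In each step:
> 1. Sample an ordered pair $(u,v)$ of adjacent vertices uniformly at random.
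> 2. Allocate one ball to $u$ if $x_u\le x_v$, and to $v$ otherwise.

Ties are therefore broken at random. After $m$ steps, $\mathrm{Gap}(m):=\max_u x_u-m/n$.

Let $P(u,v):=1/d$ for adjacent $u,v$, and $0$ otherwise. Define
$$\partial(S):=\sum_{u\in S,\,v\notin S}P(u,v),\qquad \phi(a):=\min_{0<|S|\le a}\frac{\partial(S)}{|S|},\qquad \phi:=\phi(n/2).$$

| Graph | Bound from [PTW15] | This work, for $m\ge n\log n$ |
|---|---|---|
| Expander | $O(\log n)$ | $\Theta(\log\log n+\log n/\log d)$ |
| Expander, $d=n^{\Omega(1)}$ | $O(\log n)$ | $\log_2\log n\pm O(1)$ |
| Hypercube | $O(\log^2n)$ | $\Theta(\log n/\log\log n)$ |
| Hypercube, maximum minus minimum | $O(\log^2n)$ | $\Theta(\log n)$ |

## 3 Notation and Preliminaries

We write $c,C$ for positive absolute constants that may change between occurrences, and assume that $n$ is sufficiently large. For bounded $d$, Theorem 1.1 follows from Lemma 4.2. So we also assume that $d$ is sufficiently large, except in Sections 4 and 8. Set
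$$T:=d^{1/6},\qquad \eta:=\sqrt{2T/d},\qquad\text{so that}\quad \eta T=\sqrt2\,d^{-1/4},\quad \eta T^2=\sqrt2\,d^{-1/12}.$$

We mostly work in continuous time, where each ordered pair $(u,v)$ is sampled at rate $P(u,v)$. Balls then arrive at total rate $n$. Bin $u$ receives them at rate
$$q_u(x)=\sum_vP(u,v)\big(\mathbf 1_{x_v\ge x_u}+\mathbf 1_{x_v>x_u}\big)\le2 .$$
In particular, its increase over time $t$ is dominated by a Poisson variable of mean $2t$. We denote the filtration by $\mathfrak F^t$.

### 3.1 Concentration

**Lemma 3.1.** *Start from any fixed load vector. Let $S\subseteq V$, $k\in\mathbb Z$ and $N:=|\{u\in S:x_u(t)\ge k\}|$. Then:*

*(i) $\mathrm{Var}[N]\le2t\sum_{u\in S}\Pr[x_u(t)=k-1]$.*

*(ii) For $t'\le t$ and $\lambda>0$, $\ \Pr\big[|\mathbf E[N\mid\mathfrak F^{t'}]-\mathbf E N|\ge\lambda\big]\le2\exp\big(-\lambda^2/(4t|S|+\lambda)\big)$.*

*Proof.* Run two copies with the same samples, where the second has one extra ball, at bin $w$. Their decisions can differ only if the first copy chooses $w$ and the second chooses the other endpoint. So the second copy always equals the first plus one ball.

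Let $h(x):=|\{u\in S:x_u\ge k\}|$. Let $\mathcal G$ be the generator and $Q_t$ the semigroup of the process. Write $\nabla_u$ for the change caused by adding a ball to $u$. The coupling gives $0\le\nabla_uQ_th\le1$.

Hence the martingale $t'\mapsto Q_{t-t'}h(x(t'))$ has jumps of size at most $1$. Its predictable quadratic variation grows at rate
$$\sum_uq_u(\nabla_uQ_{t-t'}h)^2\le\sum_uq_u\nabla_uQ_{t-t'}h=\mathcal GQ_{t-t'}h=Q_{t-t'}\mathcal Gh .$$
The right side has expectation $\mathbf E[\mathcal Gh(x(t))]$, and $\mathcal Gh(x)\le2|\{u\in S:x_u=k-1\}|$. This proves (i). The rate is also at most $2|S|$ deterministically, so (ii) follows from Lemma A.1. ∎

### 3.2 The Graph as Noise

A *site* is a pair $(u,k)\in V\times\mathbb Z$. A *profile* is a bounded non-negative array $F=(F_u(k))$ that is non-increasing in $k$. We write $f_u(k):=F_u(k)-F_u(k+1)$ and $PF_u(k):=\sum_vP(u,v)F_v(k)$. The noise-free drift is
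$$\mathcal M(F)_u(k):=f_u(k-1)\cdot\big(PF_u(k-1)+PF_u(k)\big).$$
If $F$ does not depend on $u$, this equals $F(k-1)^2-F(k)^2$, the mean-field drift of Two-Choice. By the symmetry of $P$,
$$\sum_u\mathcal M(F)_u(k)=\langle F(k-1),PF(k-1)\rangle-\langle F(k),PF(k)\rangle.\tag{1}$$

**Lemma 3.2.** *Start from any fixed load vector, and let $F_u(k,t):=\Pr[x_u(t)\ge k]$. For $t\le T$ we have $\dot F=\mathcal M(F)+\nu$, where*
$$|\nu_u(k)|\le\eta\Big(f_u(k-1)+\tfrac12Pf_u(k-2)+\tfrac12Pf_u(k-1)\Big)\le\eta\big(F_u(k-2)+PF_u(k-2)\big).$$

*Proof.* Let $\hat F_u(j):=\sum_vP(u,v)\mathbf 1_{x_v\ge j}$. Lemma 3.1(i), applied to the neighbours of $u$, gives $\mathrm{Var}[\hat F_u(j)]\le\eta^2Pf_u(j-1)$. So for any indicator variable $\chi$,
$$|\mathrm{Cov}(\chi,\hat F_u(j))|\le\tfrac\eta2\big(\mathrm{Var}[\chi]+Pf_u(j-1)\big).\tag{2}$$
Apply (2) to both terms of $\dot F_u(k)=\mathbf E\big[\mathbf 1_{x_u=k-1}\big(\hat F_u(k-1)+\hat F_u(k)\big)\big]$. ∎

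## 4 Warm-Up: Upper Bound of $O(\log n/\phi)$

For $y\in\mathbb R^V$, define $\Gamma_\gamma(y):=\sum_u\cosh(\gamma y_u)$ and
$$b_\ell(s):=\min\big\{\partial(S):\{u:y_u\ge s\}\subseteq S\subseteq\{u:y_u\ge s-\ell\}\big\}.$$

**Lemma 4.1.** *Let $0<\gamma\le1$, $0\le\ell\le6/\gamma$ and $J:=\gamma\int_{\mathbb R}\cosh(\gamma s)\,b_\ell(s)\,ds$.*

*(i) If $|\sum_uy_u|\le n$, then $J\ge c\phi\cdot(\Gamma_\gamma(y)-Cn)$.*

*(ii) If $z\ge0$ and at most $a\le n/2$ bins have $|y_u|>z$, then $J\ge c\phi(a)\cdot(\Gamma_\gamma(y)-Cne^{\gamma z})$.*

*Proof.* Suppose that $M^-\le M^+$, at most $a$ bins lie above $M^+$, and at most $a$ lie below $M^-$. Then
$$b_\ell(s)\ge\phi(a)\,|\{u:y_u\ge s\}|\ \text{ for }s>M^++\ell,\qquad b_\ell(s)\ge\phi(a)\,|\{u:y_u<s-\ell\}|\ \text{ for }s\le M^-.$$
Call $u$ *far* if $y_u$ is at distance at least $7/\gamma$ from $[M^-,M^+]$. A far bin is counted above for all $s$ in an interval of length $1/\gamma$ within distance $7/\gamma$ of $y_u$. Thus $J\ge e^{-7}\phi(a)\Gamma_{\rm far}$, where $\Gamma_{\rm far}$ is the contribution of the far bins. Taking $M^\pm=\pm z$ proves (ii).

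For (i), let $M^+=M^-=M$ be a median and $a=n/2$. The bins that are not far contribute at most $ne^{\gamma|M|+7}$. So it suffices to show that $ne^{\gamma|M|}\le C(\Gamma_{\rm far}+n)$. This is trivial if $|M|\le7/\gamma$, so by symmetry assume $M>7/\gamma$.

The bins with $y_u<0$ are then all far. There are at most $n/2$ of them, and their absolute values sum to at least $n(M/2-1)$. By convexity, $2\Gamma_{\rm far}\ge\frac n2(e^{\gamma(M-2)}-1)$, as required. ∎

**Lemma 4.2 (cf. [PTW15]).** *Let $\gamma:=c_1\phi$ for a sufficiently small constant $c_1>0$. Let $\Gamma^j$ be the value of $\Gamma_\gamma$ at the loads minus their average after $j$ steps. From any fixed start,*
$$\mathbf E\,\Gamma^j\le Cn+(1-c\phi^2/n)^j\,\Gamma^0 .$$

*Proof.* Note that $q_u-1=\sum_vP(u,v)\,\mathrm{sgn}(y_v-y_u)$. By Taylor's theorem, the expected change in one step is at most
$$\frac\gamma n\sum_u(q_u-1)\sinh(\gamma y_u)+\frac{C\gamma^2}n\Gamma^j=-\frac{\gamma^2}n\int\cosh(\gamma s)\,b_0(s)\,ds+\frac{C\gamma^2}n\Gamma^j .$$
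By Lemma 4.1(i) and the choice of $\gamma$, this is at most $-\frac{c\phi^2}n(\Gamma^j-Cn)$. ∎

### 4.1 The Final Window

Assume $\phi\ge n^{-1/20}$, which holds in both main theorems. Fix $m$ and let $m_0:=\max\{0,m-\lfloor n^{4/3}\rfloor\}$. By Lemma 4.2, $\Gamma^{m_0}\le Cn^4$ with probability at least $1-n^{-3}$. We condition on such a load vector and run the continuous-time process from it. Define
$$y_u(t):=x_u(t)-\frac{m_0}n-t,\qquad h_0:=\max_u|y_u(0)|\le \frac{C\log n}\phi,\qquad t^*:=\frac{m-m_0}n+1 .$$
Let $t_*:=0$ if $m_0=0$, and $t_*:=n^{1/8}$ otherwise. Let $N_k(t):=|\{u:x_u(t)\ge k\}|$.

Call a probability of $1-O(e^{-\sqrt n})$ *overwhelming*. For fixed $t'\le t\le t^*$, we have three facts.

- **(W1)** With overwhelming probability, the number of arrivals by time $t$ is within $n$ of $nt$, by a Chernoff bound. In particular, the load vector after $m$ balls lies between $x((t^*-2)^+)$ and $x(t^*)$ with overwhelming probability.
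- **(W2)** For fixed $k$, with overwhelming probability $|\mathbf E[N_k(t)\mid\mathfrak F^{t'}]-\mathbf EN_k(t)|\le n^{0.95}/12$. This is Lemma 3.1(ii).
- **(W3)** For $\gamma>0$, Poisson domination gives $\mathbf Ee^{\gamma|y_u(t)|}\le\exp(\gamma h_0+3te^\gamma)$.

We call an offset $z\ge0$ **$a$-good** if $\mathbf E|\{u:|y_u(t)|>z\}|\le a/4$ for all $t\in[t_*,t^*]$.

**Corollary 4.3 (Base case).** *Some offset $z=O(1/\phi)$ is $(n/2)$-good.*

*Proof.* At time $t\ge t_*$, the potential of Lemma 4.2 has expectation at most $Cn+e^{-c\phi^2t}\,\Gamma^{m_0}=O(n)$. Apply Markov's inequality and (W1). ∎

## 5 Comparison with the Noise-Free Process

We construct the following function in Appendix A.

**Lemma 5.1.** *There is an increasing, differentiable bijection $\omega:\mathbb R\to(0,1)$ with $\omega(0)=1/2$ such that*
$$\omega'(r)=\omega(r+1)^2-\omega(r)^2,\qquad \omega(r)\le\omega(r+1)^2,\qquad \omega(1-\omega)\le\omega'\le2(1-\omega).$$

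Thus $\log\frac\omega{1-\omega}$ has slope at least $1$, which gives $\omega(r)\le e^r$ and $1-\omega(r)\le e^{-r}$. Also, $\omega(-j)\le2^{-2^j}$ for integers $j\ge0$.

For an amplitude $A\in[1,1.2]$ and a shift $s\in\mathbb R$, define the *wave*
$$W^s_u(k,t):=A\,\omega(At+s-k).$$
It does not depend on $u$ and solves $\dot W^s=\mathcal M(W^s)$.

The next lemma shows that the difference of two profiles moves between sites like mass under a Markov chain.

**Lemma 5.2.** *Let $F,W$ be profiles, $\delta:=F-W$ and $U:=(F+W)/2$. Define non-negative rates $\kappa$ between sites as follows:*

- *$(u,k-1)\to(u,k)$ has rate $PU_u(k-1)+PU_u(k)$;*
- *for $v$ adjacent to $u$, both $(v,k-1)\to(u,k)$ and $(v,k)\to(u,k)$ have rate $P(u,v)\,(U_u(k-1)-U_u(k))$.*

*Then, at every site $\beta$,*
$$\mathcal M(F)_\beta-\mathcal M(W)_\beta=\sum_\alpha\big(\delta_\alpha\kappa(\alpha,\beta)-\delta_\beta\kappa(\beta,\alpha)\big).$$

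*Proof.* Since $\mathcal M$ is quadratic, the left side at $(u,k)$ equals
$$\big(\delta_u(k-1)-\delta_u(k)\big)\big(PU_u(k-1)+PU_u(k)\big)+\big(U_u(k-1)-U_u(k)\big)\big(P\delta_u(k-1)+P\delta_u(k)\big).$$
The incoming terms agree with the claim. The total rate out of $(u,k)$ is
$$\big(PU_u(k)+PU_u(k+1)\big)+\big(PU_u(k)-PU_u(k+1)\big)+\big(PU_u(k-1)-PU_u(k)\big).$$
This equals $PU_u(k-1)+PU_u(k)$, the coefficient of $-\delta_u(k)$. ∎

Now take $W=W^s$. Call a pair of sites *cut* if exactly one of them has $\delta>0$, and define
$$D_s:=\sum_{(\alpha,\beta)\text{ cut}}|\delta_\alpha|\,\kappa(\alpha,\beta).$$
Suppose that $\dot F=\mathcal M(F)+\nu$ and that $\delta^+$ is summable. Summing Lemma 5.2 over the positive sites gives, for almost all $t$,
$$\frac{d}{dt}\sum_\alpha\delta_\alpha^+=-D_s+\sum_{\alpha:\,\delta_\alpha>0}\nu_\alpha.\tag{3}$$
In our applications, $F_u(k)=1$ for all small $k$, and $F_u(k)$ has a Poisson tail for large $k$. This justifies differentiating the sums term by term.

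For a real parameter $\gamma$, let
$$\theta_k:=e^{\gamma(k-At)},\qquad \mathcal D:=\int_{\mathbb R} e^{\gamma s}D_s\,ds,\qquad Y:=\sum_{u,k}\theta_k\mathbf 1_{1/3<F_u(k)<2/3}.$$

**Lemma 5.3.** *For any $\xi\in(0,1/3]$,*
$$\sum_k\theta_k\int_{1/3}^{2/3}\partial(\{u:F_u(k)>w\})\,dw\le\frac{4e^{|\gamma|}}\xi\,\mathcal D+\xi Y .$$

*Proof.* Fix $k$, and let $\vartheta_u$ be $F_u(k)$ clipped to $[1/3,2/3]$. By Lemma 5.1, $W^s(k-1)-W^s(k)\ge\frac12\frac{d}{ds}W^s(k)$. So $(v,k)\to(u,k)$ has rate at least $\frac14P(u,v)\frac d{ds}W^s(k)$.

This pair is cut when $W^s(k)$ lies strictly between $F_u(k)$ and $F_v(k)$. In that case $|\delta_u(k)|+|\delta_v(k)|\ge|\vartheta_u-\vartheta_v|$. Moreover, $W^s(k)\in[1/3,2/3]$ implies $|At+s-k|\le1$. Substituting $w=W^s(k)$, the transitions within level $k$ contribute at least
$$\tfrac18e^{-|\gamma|}\theta_k\sum_{u,v}P(u,v)(\vartheta_u-\vartheta_v)^2$$
to $\mathcal D$.

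The integral in the statement equals $\frac12\sum_{u,v}P(u,v)|\vartheta_u-\vartheta_v|$. A difference of at least $\xi$ is at most its square divided by $\xi$. For a difference in $(0,\xi)$, one of $F_u(k),F_v(k)$ lies in $(1/3,2/3)$. Summing over $k$ gives the claim. ∎

## 6 Upper Bound for Expanders

### 6.1 Proof Outline of Theorem 1.1

We prove the following statement about the final window. It will also be used for the hypercube.

**Proposition 6.1.** *Let $n^{0.95}\le a\le n/2$ satisfy $\phi(a)\ge d^{-1/20}$, and let $z$ be $a$-good. Then, with probability at least $1-n^{-3}$,*
$$\max_uy_u(t^*)\le z+\log_2\log d+C\log n/\log d .$$

Throughout this section, $\gamma$ is the largest power of two with $e^\gamma\le d^{1/300}$. So $\gamma=\Theta(\log d)$ and $\gamma\ge4$. Lemma 6.2 treats times up to $T$ from the empty start. Lemma 6.3 shows that the super-exponential potential $\sum_ue^{\gamma y_u}$ drops over a period of length about $T$, from any start.

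### 6.2 The First Period

**Lemma 6.2.** *From the empty start, $\Pr[x_u(t)\ge k]\le e^{-\gamma(k-t-10-\log_2\gamma)}$ for all $u$, $k$ and $t\le T$.*

*Proof.* Let $\bar F(k):=\max_uF_u(k)$. By Lemma 3.2, for $k\ge1$ and almost all $t$,
$$\tfrac d{dt}\bar F(k)\le\bar F(k-1)^2-\bar F(k)^2+2\eta\bar F(k-2).\tag{4}$$
Let $W(k):=\omega(t+5-k)$ and $p_k:=(\bar F(k)^2-W(k)^2)^+$. Then
$$\tfrac d{dt}(\bar F(k)-W(k))^+\le p_{k-1}-p_k+2\eta\bar F(k-2)\mathbf 1_{k\ge1}.$$
The terms $p_k$ telescope, and $\sum_{k\ge1}\bar F(k-2)\le2+2T$ by Poisson domination. Therefore
$$\sum_k(\bar F(k)-W(k))^+\le\sum_{k\le0}e^{k-5}+2\eta T(2+2T)\le0.02 .$$
It follows that $\bar F(k,t)\le0.1$ whenever $k\ge t+9$.

Let $\mathcal H(\lambda,z)$ be the assertion that $\bar F(k,t)\le e^{-\lambda(k-t-z)}$ for all $k$ and all $t\le T$. This inequality is trivial for $k\le t+z$. For larger $k$ we use induction on $k$, dropping the negative term in (4) and integrating.

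First, $\mathcal H(1,10)$ holds, because the integral is at most $(0.1e+2\eta e^2)\,e^{-(k-t-10)}$. Next, for $1\le\lambda\le\gamma$, $\mathcal H(\lambda,z)$ implies $\mathcal H(2\lambda,z+1)$, because the integral is at most
$$\frac{1+2\eta e^{4\lambda}}{2\lambda}\,e^{-2\lambda(k-t-z-1)}.$$
Doubling $\log_2\gamma$ times completes the proof. ∎

### 6.3 Super-Exponential Potential

**Lemma 6.3 (Drop inequality).** *Suppose $\phi(a)\ge d^{-1/20}$, and start from any fixed load vector. Call level $k$ crowded at time $t'$ if $\sum_uF_u(k,t')>a/3$. For $t\in[T/2,T]$,*
$$\sum_u\mathbf Ee^{\gamma(x_u(t)-t)}\le e^{-\gamma}\sum_ue^{\gamma x_u(0)}+n\,e^{\gamma(\log_2\gamma+5)}\int_0^t\sum_{k\text{ crowded at }t'}e^{\gamma(k-t')}\,dt'.$$

*Proof.* Use waves of amplitude $A:=1+1/T$, and define the auxiliary potential
$$\Psi:=\int e^{\gamma s}\sum_{u,k}\big(F_u(k)-W^s(k)\big)^+ds=\sum_{u,k}\theta_kH(F_u(k)),\qquad H(p):=\int e^{\gamma r}\big(p-A\omega(r)\big)^+dr .$$
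For each site, let $r_{u,k}:=\omega^{-1}(F_u(k)/A)\in[-\infty,\log(T+1)]$ and $\sigma_{u,k}:=r_{u,k}+k-At$. The site has $\delta>0$ exactly for the shifts $s<\sigma_{u,k}$. With $\pi:=\min\{\omega,1-\omega\}$, put
$$w_{u,k}:=\theta_k\,e^{\gamma r_{u,k}}\,\pi(r_{u,k}),\qquad Z:=\sum_{u,k}w_{u,k},$$
$$X:=\sum_{u,k}\theta_k\mathbf 1_{r_{u,k}\ge0},\qquad B:=n\sum_{k\text{ crowded}}\theta_k .$$
All these sums are finite. By Lemma 5.1,
$$(\log\pi)'\ge\tfrac12\ \text{ on }(-\infty,0),\qquad -2\le(\log\pi)'\le-\tfrac12\ \text{ on }(0,\infty).\tag{5}$$
In particular, $e^{\gamma r}\pi(r)$ is increasing. Lemma 5.1 also gives $\omega(r')-\omega(r)\le\pi(r')e^{2(r'-r)}$ for $r\le r'$. Integrating this yields $\Psi\le\frac A{\gamma-2}Z\le Z$.

**Step 1: Within one bin.** We claim that
$$Z\le C\big(e^{2\gamma}X+\gamma^2\mathcal D\big).\tag{6}$$
Fix $u$ and omit it from the notation. Let $\tau:=1/(10\gamma)$, and let $k_0$ be the largest $k$ with $r_k\ge0$. The transition $(u,k)\to(u,k+1)$ has rate at least $W^s(k)/2$.

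*Case 1 [$k\ge k_0+2$ and $w_k>0$].* If $r_{k-1}\ge r_k+1-\tau$, then (5) gives
$$w_{k-1}\ge e^{-\gamma+(\gamma+1/2)(1-\tau)}w_k\ge e^{1/3}w_k .$$

Otherwise, the pair $(k-1,k)$ is cut for all $s\in(\sigma_k-\tau/2,\sigma_k)$. For such $s$, write $r:=At+s-k<0$. Then
$$|\delta(k-1)|\ge\omega(r+1)-\omega(r+1-\tau/2)\ge c\tau\,\omega(r+1).$$
So this transition contributes at least $c\tau\,\omega(r+1)^2\ge c\tau\,\omega'(r)$ to $D_s$. Its contribution to $\mathcal D$ is therefore at least
$$c\tau e^{\gamma\sigma_k}\big(\omega(r_k)-\omega(r_k-\tau/2)\big)\ge c\tau^2w_k .$$

*Case 2 [$r_k>2$].* If $r_{k+1}\ge r_k-1-\tau$, then $k+1\le k_0$. Monotonicity of $e^{\gamma r}\pi(r)$ and (5) give $w_{k+1}\ge e^{1/2-\gamma\tau}w_k\ge e^{1/3}w_k$.

Otherwise, the pair $(k,k+1)$ is cut for all $s\in(\sigma_k-\tau,\sigma_k-\tau/2)$. For such $s$ we have $W^s(k)\ge1/2$ and $\delta(k)\ge\tau\pi(r_k)/4$. Again, the contribution to $\mathcal D$ is at least $c\tau^2w_k$.

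*Case 3 [$0\le r_k\le2$ or $k=k_0+1$].* Here $w_k\le e^{2\gamma}\theta_k$ or $w_k\le e^\gamma\theta_{k_0}$, respectively.

Cases 1 and 2 charge each site and each transition at most once. Summing gives $Z\le e^{-1/3}Z+C\gamma^2\mathcal D+2e^{2\gamma}X$, which proves (6).

**Step 2: Across bins.** If level $k$ is not crowded, then at most $a$ bins have $F_u(k)>1/3$. Restricting the integral in Lemma 5.3 to $(1/3,1/2)$ gives
$$\tfrac16\phi(a)(X-B)\le4e^\gamma\mathcal D/\xi+\xi Y .$$
Sites counted in $Y$ have $|r_{u,k}|\le1$ and $\pi(r_{u,k})\ge1/4$, so $Y\le4e^\gamma Z$. Choose $\xi:=c\,\phi(a)e^{-3\gamma}$ with $c$ small, and substitute into (6). We obtain
$$Z\le C\big(e^{2\gamma}B+e^{6\gamma}\mathcal D/\phi(a)^2\big).$$
Since $\phi(a)^2e^{-6\gamma}\ge d^{-0.12}$, it follows that
$$\mathcal D\ge2d^{-1/8}Z-B.\tag{7}$$

**Step 3: Absorbing the noise.** Integrating (3) over $s$ gives
$$\dot\Psi\le-\mathcal D+\sum_{u,k}\theta_ke^{\gamma r_{u,k}}|\nu_u(k)|.$$
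Since $r_{u,k}$ is an increasing function of $F_u(k)$, we have $r_{u,k}\le r_{u,k-2}$ and
$$e^{\gamma r_{u,k}}F_v(k)\le e^{\gamma r_{u,k}}F_u(k)+e^{\gamma r_{v,k}}F_v(k).$$
Also, the choice of $A$ ensures that $F_u(k)\le(T+1)\pi(r_{u,k})$. By Lemma 3.2, the noise term is at most $3\eta e^{2\gamma}(T+1)Z\le d^{-1/8}Z$.

With (7) and $\Psi\le Z$, this gives $\dot\Psi\le-d^{-1/8}\Psi+B$. Hence
$$\Psi(t)\le e^{-td^{-1/8}}\Psi(0)+\int_0^tB\,dt'.\tag{8}$$

**Step 4: Returning to the loads.** Let
$$\hat\Phi:=\sum_{u,k}\theta_kF_u(k)=(1-e^{-\gamma})^{-1}\sum_u\mathbf Ee^{\gamma(x_u-At)}.$$
Initially $F$ is $\{0,1\}$-valued, so $\Psi(0)=H(1)\hat\Phi(0)\le d^\gamma\hat\Phi(0)$. By (1) and Lemma 3.2,
$$\tfrac d{dt}\hat\Phi\le-\gamma\hat\Phi+e^\gamma\sum_{u,k}\theta_kF_u(k)^2+2\eta e^{2\gamma}\hat\Phi .$$

For $r\le-\log_2\gamma-1$ we have $A\omega(r)\le A\cdot4^{-\gamma}\le e^{-\gamma}/2$. Thus $H(e^{-\gamma})\ge e^{-\gamma(\log_2\gamma+3)}$. For $p\in[0,1]$ we have $p^2\le e^{-\gamma}p+H(p)/H(e^{-\gamma})$. Consequently,
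$$\tfrac d{dt}\hat\Phi\le-\hat\Phi+\Lambda\Psi,\qquad \Lambda:=e^{\gamma(\log_2\gamma+4)}.$$
Combining this with (8),
$$\hat\Phi(t)\le3\Lambda d^\gamma e^{-td^{-1/8}}\hat\Phi(0)+\Lambda\int_0^tB\,dt' .$$
For $t\ge T/2$, the first coefficient is at most $\exp(O(\log^2d)-d^{1/24}/2)\le e^{-2\gamma}$. The lemma follows because $0\le(A-1)t\le1$. ∎

### 6.4 Completing the Proof of Theorem 1.1

*Proof of Proposition 6.1.* If $t^*\le T$, then $m_0=0$, and Lemma 6.2 with a union bound suffices. Otherwise, split $[t_*,t^*]$ into periods with lengths in $[T/2,T]$. Let $\Phi(t):=\sum_ue^{\gamma y_u(t)}$. We apply Lemma 6.3 to each period $[t_1,t_2]$, conditionally on $\mathfrak F^{t_1}$.

At time $t$, level $k$ has height $h:=k-m_0/n-t$. It is crowded if $\mathbf E[N_k(t)\mid\mathfrak F^{t_1}]>a/3$. The levels with $h\le z$ have total weight $\sum e^{\gamma h}\le2e^{\gamma z}$.

Consider a level with $h>z$. Since $z$ is $a$-good, (W2) shows that it is crowded with probability $O(e^{-\sqrt n})$. By Markov's inequality and (W3) at $4\gamma$, this probability is also at most $\exp(n^{0.4}-4\gamma h)$. Taking the geometric mean of the two bounds, the crowded levels above $z$ have expected total weight at most $1$. Therefore
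$$\mathbf E\Phi(t_2)\le e^{-\gamma}\,\mathbf E\Phi(t_1)+3nTe^{\gamma(z+\log_2\gamma+5)}.$$

If $m_0=0$, then $\Phi(t_*)=n$. Otherwise, $\mathbf E\Phi(t_*)\le\exp(n^{1/7})$ by (W3), and there are at least $n^{1/6}/2$ periods. In both cases,
$$\mathbf E\Phi(t^*)\le7nTe^{\gamma(z+\log_2\gamma+5)}.$$
Markov's inequality completes the proof. ∎

Theorem 1.1 follows from Corollary 4.3 and Proposition 6.1 with $a=n/2$. Indeed, by (W1), $\mathrm{Gap}(m)\le\max_uy_u(t^*)+1$ with overwhelming probability.

## 7 Upper Bound for the Hypercube

On the hypercube, sets of density at most $2^{-d^{19/20}}$ expand well enough for Proposition 6.1. We need to show that this density is reached at an offset of $o(d/\log d)$.

The proof of Lemma 4.2 requires the smoothing parameter to be of the order of the conductance. We first gain a polynomial factor over this by taking a whole period at once.

### 7.1 General Drop Inequality

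**Lemma 7.1.** *Let $8\le L\le T$ and $0<|\gamma|\le1/L$. Start from any fixed load vector $x$. Let $\Phi_0:=\sum_ue^{\gamma x_u}$, and define $b_{6L}$ with respect to $x$. Then*
$$\sum_u\mathbf Ee^{\gamma(x_u(L)-L)}\le\Phi_0+\gamma^2\Big(CL^{3/4}\Phi_0-cL^{7/8}\int e^{\gamma s}b_{6L}(s)\,ds\Big).$$

*Proof.* Take $A=1$, so that $\theta_k=\Theta(e^{\gamma k})$ for $t\le L$. Let $\tilde F$ solve $\frac d{dt}\tilde F=\mathcal M(\tilde F)$ with $\tilde F(0)=F(0)$. These equations can be solved level by level.

Then $\tilde F_u$ is the tail function of a birth chain $\tilde x_u$ started at $x_u$. Its rate in state $k$ is $P\tilde F_u(k)+P\tilde F_u(k+1)\le2$, which is non-increasing in $k$. So the rate has non-positive covariance with the state, and $\frac d{dt}\mathrm{Var}[\tilde x_u]\le2$. With Poisson domination, this gives
$$\mathrm{Var}[\tilde x_u]\le2L,\qquad F_u(x_u+j),\ \tilde F_u(x_u+j)\le e^{4L-j}.\tag{9}$$
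Let $\Phi:=\sum_u\mathbf Ee^{\gamma(x_u(t)-t)}$, and define $\tilde\Phi$ likewise from $\tilde x$. By (9), both are $O(\Phi_0)$.

**Step 1: Removing the noise.** Define
$$I(k):=\sum_{u,v}P(u,v)\Pr[x_u(t)\ge k>x_v(t)],\qquad \tilde I(k):=\sum_{u,v}P(u,v)\tilde F_u(k)\big(1-\tilde F_v(k)\big).$$
A ball reaches height $k$ exactly when the smaller sampled load is $k-1$. Hence $\sum_u\dot F_u(k)=\sum_uf_u(k-1)-I(k-1)+I(k)$. Summation by parts gives
$$\dot\Phi=(e^\gamma-1-\gamma)\,\Phi-(e^\gamma-1)(1-e^{-\gamma})\sum_k\theta_kI(k).\tag{10}$$
Both coefficients are positive and of order $\gamma^2$. By (1), the same identity holds for $\tilde\Phi$ and $\tilde I$.

Let $R:=\sum_{u,k}e^{\gamma k}|F_u(k)-\tilde F_u(k)|$. For these two profiles, the transitions of Lemma 5.2 have total rate at most $2$ per site, and each changes the level by at most $1$. With Lemma 3.2, this gives $\dot R\le4|\gamma|R+C\eta\Phi_0$. So $R\le C\eta L\Phi_0$.

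By (2),
$$|I(k)-\tilde I(k)|\le\sum_u\Big(2|F_u(k)-\tilde F_u(k)|+\eta F_u(k)(1-F_u(k))+\eta f_u(k-1)\Big).$$
Using (9), we get $\sum_k\theta_k|I(k)-\tilde I(k)|\le C\eta L\Phi_0$. Comparing the two versions of (10),
$$|\Phi(L)-\tilde\Phi(L)|\le C\gamma^2\eta L^2\Phi_0\le C\gamma^2\Phi_0.\tag{11}$$
It remains to bound $\Delta:=(\Phi_0-\tilde\Phi(L))/\gamma^2$ from below.

**Step 2: Relating the two potentials.** From now on, $\delta$, $\mathcal D$ and $Y$ refer to $\tilde F$. Let $\Psi:=\int e^{\gamma s}\sum_\alpha\delta_\alpha^+\,ds$ if $\gamma>0$, and use $(-\delta_\alpha)^+$ instead if $\gamma<0$. Since $A=1$, the sum $\sum_\alpha\delta_\alpha$ converges absolutely, and it is constant by Lemma 5.2. So (3) gives $\dot\Psi=-\mathcal D$ in both cases.

Put $h(p):=e^{\gamma\omega^{-1}(p)}$ and $\bar h:=\int_0^1h$. The tail bounds on $\omega$ give $\bar h=\Theta(1)$ and $\|h-\bar h\|_2=O(|\gamma|)$.

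A site with $\tilde F_u(k)=p$ contributes $\frac{\theta_k}{\gamma}\int_0^ph$ to $\Psi$ if $\gamma>0$, and $\frac{\theta_k}{|\gamma|}\int_p^1h$ if $\gamma<0$. By Cauchy–Schwarz, replacing $h$ with $\bar h$ changes this by $O(\theta_k\sqrt{p(1-p)})$. Therefore
$$\Psi=\frac{\bar h}{\gamma(1-e^{-\gamma})}\,\tilde\Phi+O\Big(\sum_{u,k}\theta_k\sqrt{\tilde F_u(k)(1-\tilde F_u(k))}\Big).$$

We bound the error for each $u$. Levels $k\le x_u$ contribute nothing. By (9), levels $k>x_u+8L$ contribute $O(e^{\gamma x_u})$. For an independent copy $\tilde x_u'$ of $\tilde x_u$,
$$\sum_k\tilde F_u(k)(1-\tilde F_u(k))=\tfrac12\mathbf E|\tilde x_u-\tilde x_u'|\le\sqrt L .$$
By Cauchy–Schwarz, the remaining $O(L)$ levels contribute $O(L^{3/4}e^{\gamma x_u})$.

Hence, with $\Delta':=\Delta+C_1L^{3/4}\Phi_0$ for a sufficiently large constant $C_1$,
$$0\le\int_0^L\mathcal D\,dt=\Psi(0)-\Psi(L)\le C\Delta'.\tag{12}$$

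**Step 3: Using the boundary.** Symmetrizing the definition of $\tilde I$ gives $\tilde I(k)\ge\frac12\sum_u\min\{\tilde F_u(k),1-\tilde F_u(k)\}$. So (10) implies
$$\int_0^LY\,dt\le C(\Delta'+L\Phi_0).\tag{13}$$

If $x_u\ge k$, then $\tilde F_u(k)=1$. If $x_u<k-6L$, then $\tilde F_u(k)<1/3$ by (9). Thus, for $w\in(1/3,2/3)$ and $s\in(k-1,k]$,
$$\partial(\{u:\tilde F_u(k)>w\})\ge b_{6L}(s).$$
Apply Lemma 5.3 with $\xi:=L^{-1/8}/3$ and integrate over time. By (12) and (13),
$$L\int e^{\gamma s}b_{6L}(s)\,ds\le CL^{1/8}\Delta'+CL^{7/8}\Phi_0 .$$
Rearranging and using (11) proves the lemma. ∎

Lemma 7.1 remains valid after subtracting a common real number from all loads. We now apply it to the normalized loads.

**Corollary 7.2.** *There is a constant $c_2\in(0,1)$ with the following property. Suppose $y(t)$ satisfies the hypothesis of Lemma 4.1(ii) and $\phi'\le\phi(a)$. Alternatively, suppose it satisfies the hypothesis of Lemma 4.1(i), with $\phi'\le\phi$ and $z:=0$. If $8\le L\le T$ and $0<\gamma\le\min\{1/L,\,c_2\phi'L^{1/8}\}$, then*
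$$\mathbf E\big[\Gamma_\gamma(y(t+L))\mid\mathfrak F^t\big]\le\Gamma_\gamma(y(t))-\gamma^2L^{3/4}\big(\Gamma_\gamma(y(t))-Cne^{\gamma z}\big).$$

*Proof.* Average Lemma 7.1 for $\gamma$ and $-\gamma$. The resulting integral is non-negative, so Lemma 4.1 gives
$$L^{7/8}\int\cosh(\gamma s)\,b_{6L}(s)\,ds\ge\frac c{c_2}L^{3/4}\big(\Gamma_\gamma(y(t))-Cne^{\gamma z}\big).$$
Choose $c_2$ sufficiently small. ∎

### 7.2 Layered Induction

Let $G$ be the hypercube, so that $n=2^d$. Let $i^*$ be the largest integer with $2^{i^*}\le8^{-6}d$. For $i\ge0$, define
$$a_i:=n\,2^{-2^i},\qquad \phi_i:=2^i/d,\qquad L_i:=\phi_i^{-1/6},\qquad \gamma_i:=c_2\phi_i^{47/48},\qquad t_i:=h_0d^{4i}.$$
For $i\le i^*$, Lemma A.2 gives $\phi(a_i)\ge\phi_i$, and $(\phi_i,L_i,\gamma_i)$ meets the conditions of Corollary 7.2. We also have $a_i\ge n^{0.95}$ and $t_{i+1}\le t_*$. (If $m_0=0$, then $h_0=0$ and all these times are zero.)

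For a sufficiently large constant $C_2$, define the offsets
$$z_0:=0,\qquad z_{i+1}:=z_i+C_22^i/\gamma_i .$$
The increments grow geometrically, so
$$z_i=O\big(d\,\phi_i^{1/48}\big).\tag{14}$$

**Lemma 7.3 (Induction step).** *For $0\le i\le i^*$ and $t\in[t_{i+1},t^*]$,*
$$\mathbf E\,\Gamma_{\gamma_i}(y(t))\le Cne^{\gamma_iz_i}\qquad\text{and}\qquad\mathbf E|\{u:|y_u(t)|>z_{i+1}\}|\le a_{i+1}/4,$$
*where $C$ does not depend on $i$ or $C_2$. In particular, $z_{i+1}$ is $a_{i+1}$-good.*

*Proof.* For large $C_2$, the second bound follows from the first by Markov's inequality. We prove the first by induction on $i$.

Fix a time $t\ge t_i$. With overwhelming probability, the hypothesis of Corollary 7.2 holds with $\phi'=\phi_i$ and $z=z_i$. For $i=0$ this follows from (W1). For $i\ge1$ it follows from the induction hypothesis and (W2).

Over a duration of at most $L_i\le1/\gamma_i$, Poisson domination shows that $\Gamma_{\gamma_i}$ grows by at most a constant factor in expectation. By (W3), its second moment is at most $\exp(n^{0.4})$. So, by Cauchy–Schwarz, the exceptional event adds at most $e^{-n^{0.4}}$ to the drop inequality. This is absorbed into the constant, and we obtain
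$$\mathbf E\,\Gamma_{\gamma_i}(y(t+L_i))\le\big(1-\gamma_i^2L_i^{3/4}\big)\,\mathbf E\,\Gamma_{\gamma_i}(y(t))+\gamma_i^2L_i^{3/4}\,Cne^{\gamma_iz_i}.$$

By (W3), $\mathbf E\,\Gamma_{\gamma_i}(y(t_i))\le ne^{10t_i}$. We iterate from time $t_i$, using $\gamma_i^2/L_i\ge d^{-3}$ and losing a constant factor in the last incomplete period. This gives
$$\mathbf E\,\Gamma_{\gamma_i}(y(t))\le Cn\,e^{10t_i-(t-t_i)/d^3}+Cne^{\gamma_iz_i}.$$
For $t\ge t_{i+1}=d^4t_i$, the first exponent is non-positive. ∎

### 7.3 Completing the Proof of Theorem 1.2

Let $i$ be the smallest index with $\phi_i\ge d^{-1/20}$. The offset $z_i$ is $a_i$-good by Lemma 7.3. By (14), $z_i=O(d^{1-1/960})$. Proposition 6.1 and (W1) now give
$$\mathrm{Gap}(m)=O(d/\log d)=O(\log n/\log\log n).$$

For the minimum load, apply Lemma 7.3 with $i=i^*$. Here $\gamma_i=\Omega(1)$ and $z_i=O(d)$. By Markov's inequality, $\max_u|y_u((t^*-2)^+)|=O(\log n)$ with probability at least $1-n^{-3}$. By (W1), the minimum load after $m$ balls is at least $m/n-O(\log n)$.

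The total failure probability, including the conditioning in Section 4.1, is $O(n^{-3})$. ∎

## 8 Lower Bounds

We adapt the arguments of [KP06], [ABKU99] and [BF22], respectively.

**Proposition 8.1.** *Each of the following holds with probability at least $1-n^{-1}$.*

*(i) On any $d$-regular graph with $d\ge2$, for $m\ge n\log n$, $\ \mathrm{Gap}(m)\ge\lfloor\log n/(54\log d)\rfloor$.*

*(ii) If $\phi\ge n^{-1/20}$ and $m\ge2n$, then $\mathrm{Gap}(m)\ge\log_2\log d-C/\phi$.*

*(iii) On the hypercube, for $m\ge n\log n$, the minimum load is $m/n-\Omega(\log n)$.*

*Proof. First statement.* Let $h$ be the claimed bound, and assume $h\ge1$. Condition on the first $m-hn$ steps. If the gap is then at least $2h$, we are done.

Otherwise, consider for each edge the sum of its two normalized loads. These sums are below $4h$ and average to zero, so at least half of them are at least $-4h$. If such an edge is sampled $8h$ times in the last $hn$ steps, its final sum is at least $2h$. In that case $\mathrm{Gap}(m)\ge h$.

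For a fixed edge, this has probability at least
$$\binom{hn}{8h}\Big(\frac2{nd}\Big)^{8h}\Big(1-\frac2{nd}\Big)^{hn}\ge(4d)^{-8h}e^{-2h}\ge d^{-27h}\ge n^{-1/2}.$$
The sample counts of distinct edges are negatively associated [DR98]. So the failure probability is at most $(1-n^{-1/2})^{n/2}$.

*Second statement.* We may assume that $d$ is large. Consider time $t^*-3$ in the final window. By Corollary 4.3 and (W2), with overwhelming probability all but $n/4$ bins have $y_u\ge-C/\phi$.

These bins span at least $nd/4$ edges. Repeatedly delete any of them with fewer than $d/8$ remaining neighbours. At least $nd/8$ edges survive, so the resulting set $S$ has at least $n/4$ bins.

Restart the clock from this load vector. Let $k_0$ be the minimum load in $S$, and let $p_j:=\min_{u\in S}F_u(k_0+j,\,1-2^{-j})$, so that $p_0=1$.

Suppose $p_j^2\ge64\eta$. Let $u\in S$ and $t\in[1-2^{-j},1]$. While $F_u(k_0+j+1)\le p_j/2$, Lemma 3.2 shows that its derivative is at least
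$$\frac{p_j}2\cdot\frac{p_j}8-2\eta\ge\frac{p_j^2}{32}.$$
Hence $p_{j+1}\ge2^{-j-6}p_j^2$. By induction, $p_j\ge2^{-7\cdot2^j+j+7}$ for all $j$ with $2^{-7\cdot2^j}\ge d^{-1/6}$.

The largest such $j$ is $\log_2\log d-O(1)$. In expectation, at least $n^{5/6}/4$ bins reach load $k_0+j$ within one unit of time. By Lemma 3.1(ii), some bin does so with overwhelming probability. This happens by time $t^*-2$, so (W1) completes the proof.

*Third statement.* By Theorem 1.2, the gap is $o(\log n)$ before the last $\lfloor(n\log n)/8\rfloor$ steps. A fixed bin is never sampled during these steps with probability at least $n^{-1/3}$. The $n/2$ bins of even parity have disjoint sets of incident edges. By negative association, one of them is missed with overwhelming probability. ∎

*Proof of Corollary 1.3.* The upper bounds follow from Theorem 1.1, or from Lemma 4.2 if $d$ is bounded. If $\log d\le\sqrt{\log n}$, the lower bound follows from Proposition 8.1(i). Otherwise $\log\log d\ge\frac12\log\log n$, and we combine (i) and (ii). Finally, $d=n^{\Omega(1)}$ implies $\log_2\log d=\log_2\log n-O(1)$. ∎

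## 9 Conclusions

We determined the order of the heavily loaded gap on all regular expanders and on the hypercube. In both cases it matches the larger of two unavoidable effects: the doubly logarithmic gap of Two-Choice, and a burst of samples on a single edge.

We did not optimize the exponent $1/20$, and we do not know whether the term $1/\phi$ in Theorem 1.1 is needed. It would also be interesting to find the leading constant for the hypercube and to extend the analysis to weighted balls.

## A Analysis Tools

**Lemma A.1 (Freedman's inequality [Fre75]; see [SW86, Appendix B] for continuous time).** *Let $M$ be a right-continuous martingale with jumps of size at most $1$. If its predictable quadratic variation at time $t$ is at most $v$, then for all $\lambda>0$,*
$$\Pr[|M_t-M_0|\ge\lambda]\le2\exp\Big(-\frac{\lambda^2}{2v+2\lambda/3}\Big).$$

**Lemma A.2 ([Har64]).** *In the hypercube on $n$ vertices, at least $|S|\log_2(n/|S|)$ edges leave any non-empty set $S$.*

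*Proof of Lemma 5.1.* We use a standard smoothing-transform construction (cf. [DL83]). Let $U$ be uniform on $[0,1]$, and choose $\lambda>0$ with $2\mathbf Ee^{-\lambda U}=1$. Then $\mu:=2\mathbf Ee^{-2\lambda U}<1$.

Consider the laws on $[0,\infty)$ with mean $1$ and finite variance. They form a complete space under the quadratic Wasserstein distance. Map the law of $X$ to that of $e^{-\lambda U}(X+X')$, where $X'$ is a copy of $X$ and $U,X,X'$ are independent. This map preserves the space. It contracts squared distances by the factor $\mu$, because the cross term has mean zero.

Let $X$ have the fixed law. The probability $p:=\Pr[X=0]$ satisfies $p=p^2$, and $\mathbf EX=1$, so $p=0$. Hence
$$\omega(r):=\mathbf E\exp(-e^{-\lambda r}X)$$
increases continuously and strictly from $0$ to $1$. The fixed-point equation gives $\omega(r)=\int_r^{r+1}\omega(s)^2\,ds$. Translate $\omega$ so that $\omega(0)=1/2$.

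The integral equation yields $\omega'(r)=\omega(r+1)^2-\omega(r)^2$ and $\omega(r)\le\omega(r+1)^2\le1$. Together these imply $\omega-\omega^2\le\omega'\le1-\omega^2\le2(1-\omega)$. ∎
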